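\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}

\title{On reciprocity and the diagonal of low bidegree hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

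\begin{abstract}
Fiammengo and L\"uders showed that, in a range of low bidegrees, very general
hypersurfaces in a product of two projective spaces have no decomposition of the
diagonal. We give short proofs of their three theorems. All of their bounds,
including bidegree $(3,2)$ in $\PP^4\times\PP^3$, are read off from one explicit
equation in a torus and one explicit symbol, by means of Hensel's lemma and Weil
reciprocity. Their theorem on raising the degree and the dimension follows from
reciprocity on a surface, now in every characteristic. We use no alterations, no
semistable models and no vanishing theorems for unramified cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about hypersurfaces of bidegree $(d,f)$ in
$\PP^{n-r}\times\PP^{r+1}$, with coordinates $y_i$ on the first factor and $x_i$
on the second. Since the work of Voisin \cite{Voi} and
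Colliot-Th\'el\`ene--Pirutka \cite{CTP}, the usual way to show that such a variety
is not retract rational is to rule out a decomposition of its diagonal by
specialisation. The basic example is the fourfold of bidegree $(2,2)$ of
Hassett--Pirutka--Tschinkel \cite{HPT}. On the chart $y_0=x_3=1$ of
$\PP^2\times\PP^3$ it is the zero locus of
\begin{equation}\label{eq:HPT}
\begin{aligned}
Q&=y_1y_2x_0^2+y_0y_2x_1^2+y_0y_1x_2^2+F,\\
F&=y_0^2+y_1^2+y_2^2-2(y_0y_1+y_0y_2+y_1y_2).
\end{aligned}
\end{equation}
From this example Nicaise--Ottem \cite{NO} and Moe \cite{Moe} deduced stable
irrationality in higher dimensions, in characteristic zero. Fiammengo--L\"uders
\cite{FL} obtained the corresponding results for the diagonal, using the
obstruction of Pavic--Schreieder \cite{PS} and Lange--Schreieder \cite{LS}. We
reprove their Theorems 1.1--1.3. The notation is recalled in
Section~\ref{sec:obstructions}.

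\begin{theorem}\label{thm:raise}
Let $k$ be a field, $\Lambda$ a ring of positive characteristic and
$n\ge r+1\ge1$. Suppose that some integral hypersurface
$X\subset\PP^{n-r}_{\bar k}\times\PP^{r+1}_{\bar k}$ of bidegree $(d,f)$ satisfies
$\Tor^\Lambda(X,\{y_0x_0y_1x_1=0\})\ne1$. Let $n'\ge n$, $f'\ge f$ and
$d'\ge d+n'-n$. Then a very general hypersurface
$X'\subset\PP^{n'-r}_k\times\PP^{r+1}_k$ of bidegree $(d',f')$ satisfies
$\Tor^\Lambda(X',\{y_0x_0y_1x_1=0\})\ne1$ and has no decomposition of the
diagonal.
\end{theorem}

In \cite{FL} it is also assumed that $\operatorname{char}k\neq2$ and that the
exponential characteristic of $k$ is invertible in $\Lambda$. We have made explicit
that the hypothesis on $X$ is geometric; see Remark~\ref{rem:geometric}.

\begin{theorem}\label{thm:sixfold}
Over a field of characteristic different from two, a very general hypersurface
$X\subset\PP^4\times\PP^3$ of bidegree $(3,2)$ satisfies
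$\Tor^{\ZZ/2}(X,\{y_0x_0y_1x_1y_2x_2=0\})\ne1$ and has no decomposition of the
diagonal.
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{thm:main}
Over a field of characteristic different from two, a very general hypersurface of
bidegree $(d,f)$ in $\PP^{n-r}\times\PP^{r+1}$ has no decomposition of the
diagonal if
\begin{enumerate}
\item[(i)] $r=1$, $f=2$, $n\ge4$ and $d\ge n-2$; or
\item[(ii)] $r=2$, $f=2$, and either $n=5$, $d\ge3$ or $n\ge6$, $d\ge n-3$; or
\item[(iii)] $r=2$, $f=3$, $n\ge5$ and $d\ge n-3$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{FL} is an induction. Its start uses an
alteration of \eqref{eq:HPT} and Schreieder's vanishing theorem \cite{Sch}. Each
step applies \cite[Thm.~4.3]{LS} to a strictly semistable ``double cone''
degeneration, which in affine coordinates adds to the equation a term
$a+tM/a$, with $a$ a new variable and $M$ a monomial.

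Our strategy is to complete the square in this term, so that it becomes $a$ times
a square. The new variable can then be appended to the symbol of \cite{HPT}:
\[
\bigl(Q,\ \{y_1,y_2\}\bigr)\quad\rightsquigarrow\quad
\Bigl(Q+\sum_{i=1}^{n-4}\frac{(a_i+tM_i)^2}{a_i},\
\{y_1,y_2,a_1,\dots,a_{n-4}\}\Bigr).
\]
By Hensel's lemma the symbol vanishes wherever a coordinate has a zero or a pole.
By Weil reciprocity it can therefore be evaluated on classes of zero-cycles, and it
detects the diagonal. This proves Theorems \ref{thm:sixfold} and \ref{thm:main} in
all dimensions at once (Sections \ref{sec:reference} and \ref{sec:applications}).

Theorem~\ref{thm:raise} is not needed for this. We prove it in
Section~\ref{sec:raise}, which is independent of the later sections. There the
obstruction theorem of \cite{LS} is replaced by an explicit map on zero-cycles:
reduce a point to the special fibre and weight it by the valuation of $a$.

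\begin{remark}
Several of our ideas are borrowed. The double cone and the absorption of squares
into coordinates come from \cite{Moe,LS,FL} and \cite{HPT2}; affine forms of the
double cone are studied by Lange--Zhang \cite{LZ}. That $F$ is a square on each
coordinate line is the key observation of \cite{HPT}. Killing a symbol by making its
Pfister form isotropic over completions, and proving it nonzero by letting a
parameter tend to zero, are techniques of Schreieder \cite{Sch}; see also
\cite[\S\S2--3]{Hot}. What we add is the completed square in
Definition~\ref{def:reference} and the map of Lemma~\ref{lem:weighted}.
\end{remark}

\begin{remark}
Since \cite{FL} appeared, explicit symbols have been used by Ottem \cite{Ott} for
quartic sixfolds, by Hotchkiss \cite{Hot} for all hypersurfaces of degree at least
five, and by B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} for all quartics.
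Liang--Xu \cite{LX} extend this to products. Among other things they treat
bidegrees at least $(4,4)$ in any product and at least $(3,2)$ in
$\PP^N\times\PP^N$. These results overlap with Theorem~\ref{thm:main} and in many
directions go far beyond it. We claim no new bidegrees. Unlike the arguments of
\cite{FL,Ott,Hot}, ours never passes to a resolution or an alteration of the
reference variety.
\end{remark}

\section{Obstructions to a relative decomposition of the diagonal}
\label{sec:obstructions}

Unless we say otherwise, $k$ is from now on algebraically closed, $\Omega$ is an
algebraic closure of $k(t)$, and $\Lambda$ is a ring of characteristic $c>0$. The
letter $V$ denotes the complement of some set of coordinate hyperplanes in an affine
space over $k$.

\subsection{The diagonal point}

\begin{definition}[{\cite[\S3]{LS}}]
For a geometrically integral variety $X$ over a field $K$, let $\delta_X$ be the
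class of the diagonal point in
$\CH_0(X_{K(X)},\Lambda)=\CH_0(X_{K(X)})\otimes\Lambda$. For $W\subset X$ closed,
$\Tor^\Lambda(X,W)$ is the order of $\delta_{X\setminus W}$. We say that $X$ has a
\emph{decomposition of the diagonal} if the class of the diagonal point in
$\CH_0(X_{K(X)})$ comes from $\CH_0(X)$.
\end{definition}

The vanishing of $\delta_X$ passes to nonempty open subsets and to extensions of
$K$. If it holds over $\bar K$, then it holds over a finite extension of $K$.

For a flat separated scheme $\cZ$ of finite type over a discrete valuation ring
with fraction field $E$ and residue field $L$, there is a specialisation map
$\CH_0(\cZ_E)\to\CH_0(\cZ_L)$. It sends the generic point of a section to its
closed point \cite[\S20.3]{Ful}.

\subsection{Symbols and the diagonal point}

Symbols $\{u_1,\dots,u_q\}$ are taken in Milnor $K$-theory modulo $2$. We use four
classical facts. In the last two, $E$ is a field of characteristic different from
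two in which $-1$ is a square.
\begin{enumerate}
\item[(K1)] A discrete valuation $v$ has a residue map $\partial_v$, which factors
through the completion. For units $u_i$ one has
$\partial_v\{h,u_1,\dots,u_q\}=v(h)\{\bar u_1,\dots,\bar u_q\}$ \cite[\S2]{Mil}.
\item[(K2)] (Weil reciprocity.) For a regular projective curve $C$ over a field $L$
and $\beta\in K^M_{q+1}(L(C))$ one has
$\sum_{x\in C}\Nm_{\kappa(x)/L}\partial_x\beta=0$ \cite[Prop.~2.2]{Ros}.
\item[(K3)] The symbol $\{u_1,\dots,u_q\}$ vanishes over $E$ if and only if the
Pfister form $\bigotimes_i\langle1,u_i\rangle$ is isotropic \cite[\S3]{EL}.
\item[(K4)] (Subform theorem.) If an anisotropic Pfister form over $E$ becomes
isotropic over the function field of a smooth quadric $\{\rho=0\}$ of positive
dimension, then $\rho$ is similar to a subform of it \cite[X.4.5]{Lam}.
\end{enumerate}

The next criterion is the usual construction of Merkurjev's pairing \cite{Mer},
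carried out on an open variety. We claim no novelty for it; valuation criteria are
also developed in \cite[\S3.1]{LX}.

\begin{proposition}\label{prop:criterion}
Let $U\subset\Gm^N$ be a closed subvariety over $k$, and let $u_1,\dots,u_q$ be
units on $U$. For a field-valued point $p$ of $U$ put
$\alpha(p)=\{u_1(p),\dots,u_q(p)\}$. Assume that
\begin{enumerate}
\item[(a)] $\alpha$ is nonzero at the generic point of $U$;
\item[(b)] if $E\supset k$ is complete for a discrete valuation trivial on $k$, and
$p\in U(E)$ satisfies $\alpha(p)\ne0$, then all $N$ coordinates of $p$ have
valuation zero.
\end{enumerate}
Then $\delta_U\ne0$ for $\Lambda=\ZZ/2$.
\end{proposition}

\begin{proof}
Let $L=k(U)$. For a closed point $z\in U_L$ put
$\lambda(z)=\Nm_{\kappa(z)/L}\alpha(z)\in K^M_q(L)/2$, and extend linearly. By (a),
$\lambda$ is nonzero on the diagonal point. So it suffices to show that
$\lambda(\dv h)=0$ for every integral closed curve $D\subset U_L$ and every
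$h\in L(D)^\times$.

Let $C$ be the regular projective model of $D$, let $\beta=\{h,u_1,\dots,u_q\}$,
and let $x\in C$ be a closed point. As $D$ is closed in the torus, $x$ belongs to
the normalisation of $D$ exactly when all coordinates are units at $x$. In that
case $\partial_x\beta=v_x(h)\alpha(x)$. Otherwise $\alpha$ vanishes over the
completion at $x$ by (b), and so $\partial_x\beta=0$. Hence
$\lambda(\dv h)=\sum_{x\in C}\Nm_{\kappa(x)/L}\partial_x\beta$, which is zero by
(K2).
\end{proof}

\subsection{Passing to very general hypersurfaces}

A hypersurface of positive bidegree is \emph{very general} if its coefficients,
after one of them is scaled to $1$, are otherwise algebraically independent over
the prime field. Equivalently, it is a base change of the generic hypersurface. It
is geometrically integral by Bertini's theorem. The two statements below are
standard (compare \cite[Lem.~3.8]{LS} and \cite[\S2.2]{LX}), and we include their
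proofs.

\begin{lemma}\label{lem:special}
Let $R$ be the local ring of a closed point of a smooth $k$-curve, with uniformiser
$s$ and fraction field $K$. Let $\cZ=\{G=0\}\subset V_R$, and suppose that its
generic fibre $Z$ and its special fibre $Z_0$ are integral hypersurfaces. Then the
local ring $A$ of $\cZ$ at the generic point of $Z_0$ is a discrete valuation ring
with uniformiser $s$, fraction field $K(Z)$ and residue field $k(Z_0)$. Moreover:
\begin{enumerate}
\item[(a)] if $\delta_Z=0$, then $\delta_{Z_0}=0$;
\item[(b)] a symbol of units on $V$ that vanishes over $K(Z)$ vanishes over
$k(Z_0)$.
\end{enumerate}
If $R=k[t]_{(t)}$ and $Z_\Omega$ is integral, then (a) and (b) also hold with
$Z_\Omega$ in place of $Z$.
\end{lemma}

\begin{proof}
Since $s$ does not divide $G$, it is not a zero divisor in $A$. Since $Z_0$ is
reduced, $s$ generates the maximal ideal. This gives the first assertion. For (a),
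specialise the tautological section of $\cZ\times_RA$. For (b), multiply by $\{s\}$
and take the residue. Finally, a relation over $\Omega$ already holds over a finite
extension of $k(t)$, and we may replace $R$ by a valuation ring of that extension
above $t=0$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\ell,m,d,f\ge1$ and $V\subset\Aff^\ell\times\Aff^m\subset\PP^\ell\times\PP^m$.
Suppose that a polynomial $g$ over $k$ of bidegree at most $(d,f)$ defines an
integral hypersurface $Z_0\subset V$ with $\delta_{Z_0}\ne0$. Let
$X\subset\PP^\ell\times\PP^m$ be a very general hypersurface of bidegree $(d,f)$
over a subfield of $k$. Then $\delta_{X\cap V}\neq0$, and $X$ has no decomposition
of the diagonal.
\end{proposition}

\begin{proof}
We may extend the ground field of $X$ to $k$. Write $U=X\cap V=\{h=0\}$. The ratios
of the coefficients of $g+th$ to a fixed one take at $t=\infty$ the values of the
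corresponding ratios for $h$. They are thus algebraically independent over the
prime field, and an automorphism of $\Omega$ carries one family of ratios to the
other. As $V$ is defined over the prime field, this automorphism identifies
$U_\Omega$ with $\{g+th=0\}\subset V_\Omega$. Lemma~\ref{lem:special}(a) now gives
$\delta_U\ne0$.

The group $\CH_0(U)$ is divisible. Indeed, each closed point of $U$ lies on an
affine curve in $U$, and $\CH_0$ of the normalisation of that curve is a quotient
of the group of $k$-points of a Jacobian. Hence $\CH_0(U,\Lambda)=0$, so a
decomposition of the diagonal of $X$ would force $\delta_U=0$.
\end{proof}

\section{Raising the degree together with the dimension}\label{sec:raise}

In this section $k$ has arbitrary characteristic, $\dim V\ge2$, and
$Z=\{g=0\}\subset V$ is an integral hypersurface. Theorem~\ref{thm:raise} will
follow from the next statement.

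\begin{proposition}\label{prop:cone}
The hypersurface $Z'=\{a^2+ga+t=0\}\subset(V\times\Gm)_\Omega$ is integral. If
$\delta_Z\ne0$, then $\delta_{Z'}\ne0$.
\end{proposition}

We use the reciprocity law for the tame symbol on a surface \cite[Prop.~1]{Kat}.
Let $x$ be a point of codimension two on an excellent normal integral scheme, and
let $a,h$ be nonzero rational functions. Then
\begin{equation}\label{eq:surface}
\sum_{\Gamma\ni x}\ord_x(\tau_\Gamma)=0,\qquad\text{where }
\tau_\Gamma=\bigl(a^{v_\Gamma(h)}h^{-v_\Gamma(a)}\bigr)\big|_\Gamma
\in\kappa(\Gamma)^\times
\end{equation}
and $\Gamma$ runs over the prime divisors through $x$.

\begin{definition}
Let $A\supset k[t]$ be a discrete valuation ring essentially of finite type over
$k$, with uniformiser $s$, fraction field $E$ and residue field $L$. Assume that
the valuation of $t$ is a positive multiple of $c$. Put
\[
\cZ=\{a+b+g=0,\ ab=t\}\subset(V\times\Aff^2)_A.
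\]
Its generic fibre is $\{a^2+ga+t=0\}$. Its special fibre consists of two copies of
$V_L$, which meet in $Z_L=\{a=b=0\}$. For a closed point $z\in\cZ_E$ with closure
$\bar z\subset\cZ$, define a zero-cycle on $Z_L$ by
\[
\varphi(z)=\sum_{x\in\bar z\cap Z_L}\ord_x(a|_{\bar z})\cdot x .
\]
\end{definition}

\begin{lemma}\label{lem:weighted}
The map $\varphi$ induces a homomorphism
$\CH_0(\cZ_E,\Lambda)\to\CH_0(Z_L,\Lambda)$.
\end{lemma}

\begin{proof}
Let $h$ be a nonzero rational function on an integral closed curve
$D\subset\cZ_E$. Let $\nu\colon S\to\cZ$ be the normalisation of the closure of
$D$; it is a finite morphism. For a prime divisor $\Gamma\subset S$, let
$\xi_\Gamma$ be the part of $\nu_*\dv(\tau_\Gamma)$ supported on $Z_L$. Applying
\eqref{eq:surface} at the closed points of $\nu^{-1}(Z_L)$ gives
$\sum_\Gamma\xi_\Gamma=0$. There are three kinds of terms.

\emph{Case (i): $\Gamma$ meets the generic fibre.} Then $v_\Gamma(a)=0$, since
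$ab=t$. So $\tau_\Gamma=a^{v_\Gamma(h)}$, and by the projection formula these
$\xi_\Gamma$ add up to $\varphi(\dv h)$.

\emph{Case (ii): $\nu(\Gamma)\subset Z_L$.} Then
$\xi_\Gamma=\nu_*\dv(\tau_\Gamma)$ is rationally equivalent to zero on $Z_L$.

\emph{Case (iii): $\nu(\Gamma)$ lies in the special fibre but not in $Z_L$.} On
$\Gamma$, one of $a,b$ vanishes and the other equals $-g\neq0$. If $a|_\Gamma=-g$,
then $\tau_\Gamma=(-g)^{v_\Gamma(h)}$. If $b|_\Gamma=-g$, then $a=t/b$ gives
\[
\tau_\Gamma=\bigl(t^{v_\Gamma(h)}h^{-v_\Gamma(t)}\bigr)\big|_\Gamma\cdot
(-g)^{-v_\Gamma(h)}.
\]
Here the first factor is a constant times a $c$-th power, because $t$ is a unit of
$A$ times a power of $s^c$. In both cases $\xi_\Gamma$ is congruent modulo $c$ to a
multiple of $\nu_*\dv(g|_\Gamma)$. The class of this cycle is obtained by pushing
$\Gamma$ forward to $V_L$ and applying the Gysin map $\CH_1(V_L)\to\CH_0(Z_L)$ of
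\cite[\S2.6]{Ful}. But $\CH_1(V_L)=0$, since $V$ is open in an affine space of
dimension at least two.

It follows that $\varphi(\dv h)=0$ in $\CH_0(Z_L)/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
A root $u\in\Omega(V)$ of $a^2+ga+t$ would be regular on $V_\Omega$ and divide $t$,
so it would be a scalar multiple of a Laurent monomial. Then $g=-u-t/u$ would be
constant, or would have two coefficients with product $t\notin k$. Both are
impossible, so $Z'$ is integral.

Suppose that $\delta_Z\ne0$, so that $c\ge2$, and that $\delta_{Z'}=0$. The latter
holds over a finite extension $K$ of $k(t)$, which we may take to contain a $c$-th
root of $t$. Regard $Z'$ as a $K$-variety. Let $R\subset K$ be a valuation ring
above $t=0$, with uniformiser $s$. The valuation of $t$ is then a positive multiple
of $c$. In the coordinate $w=a/s$ the equation of $Z'$ reads
\[
g+sw+(t/s)w^{-1}=0.
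\]
This defines a model in $(V\times\Gm)_R$ with special fibre $Z\times\Gm$.
Lemma~\ref{lem:special} provides a discrete valuation ring $A$ with uniformiser
$s$, fraction field $E=K(Z')$ and residue field $L=k(Z)(w)$.

Form $\cZ$ over this ring $A$. The diagonal point of $\cZ_E=Z'_E$ extends to a
section of $\cZ$. On this section $a=sw$ has valuation one, and the closed point is
the diagonal point of $Z$, viewed over $L$. By Lemma~\ref{lem:weighted},
\[
(\delta_Z)_L=\varphi(\delta_{Z'})=0.
\]
Specialising $w$ to $1$ gives $\delta_Z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:raise}]
Work over $\bar k$. Let $V=\{y_0x_0y_1x_1\neq0\}$, which has dimension $n+1\ge2$,
and let $Z=X\cap V=\{g=0\}$. By assumption $\delta_Z\ne0$. In particular $d,f\ge1$,
as otherwise $Z$ would be open in a product with $\Aff^1$.

Count $a$ as a coordinate of the first factor. Then $a^2+ga+t$ has bidegree at most
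$(d+1,f)$. Apply Proposition~\ref{prop:cone} $n'-n$ times, each time with a new
parameter. Over an algebraically closed extension of $k$ we obtain an integral
hypersurface in $V\times\Gm^{n'-n}$, of bidegree at most $(d',f')$, with
$\delta\neq0$. By Proposition~\ref{prop:transfer}, $X'$ has no decomposition of the
diagonal, and $\delta\neq0$ on $X'\cap(V\times\Gm^{n'-n})$. Hence $\delta\ne0$ on
the open set $X'\cap\{y_0x_0y_1x_1\ne0\}$, which contains it.
\end{proof}

\begin{remark}\label{rem:geometric}
Theorem 1.1 of \cite{FL} is worded with $X$ over $k$, and its proof starts by taking
$k$ algebraically closed. The hypothesis does have to be read over $\bar k$. For
example, let $k=\mathbb R$ and $\Lambda=\ZZ/2$, and let $X\subset\PP^1\times\PP^2$ be
the closure of the sphere $(y_1-2)^2+(x_1-2)^2+x_2^2=1$. The real locus of
$Z=X\cap V$ is compact, so the degree modulo $2$ is defined on $\CH_0(Z)$. As
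$\delta_Z$ specialises to a real point, it is nonzero. However, a very general real
surface of bidegree $(2,2)$ close to $(y_0^2+y_1^2)(x_0^2+x_1^2-x_2^2)=0$ is a conic
bundle with real points in all real fibres. It has a section by Witt's theorem
\cite{Wit}, and is therefore rational over $\mathbb R$.
\end{remark}

\section{A reference hypersurface in every dimension}\label{sec:reference}

In this section $\operatorname{char}k\ne2$, and $Q$ and $F$ are as in
\eqref{eq:HPT}, with $y_0=1$.

\begin{definition}\label{def:reference}
Let $j\ge0$ and choose $M_1,\dots,M_j\in\{1,x_1,x_2\}$. In the torus $\Gm^{5+j}$
over $\Omega$, with coordinates $y_1,y_2,x_0,x_1,x_2,a_1,\dots,a_j$, let $U$ be the
zero locus of
\begin{equation}\label{eq:G}
G=Q+\sum_{i=1}^j a_i\Bigl(1+\frac{tM_i}{a_i}\Bigr)^2 .
\end{equation}
Put $\alpha=\{y_1,y_2,a_1,\dots,a_j\}$, and let
$\psi=\langle1,y_1y_2,y_0y_2,y_0y_1\rangle$ be the Pfister form of $\{y_1,y_2\}$.
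\end{definition}

We check the two conditions of Proposition~\ref{prop:criterion}, over the ground
field $\Omega$.

\begin{lemma}\label{lem:nonzero}
The hypersurface $U$ is integral, and $\alpha\ne0$ over $\Omega(U)$.
\end{lemma}

\begin{proof}
We have $G=y_1y_2(x_0^2-H)$, where $H$ does not involve $x_0$. Since $H$ has a
simple pole along $y_1=0$, it is not a square. So $U$ is integral. The same holds
for the fibre at $t=0$, which is a dense open subset of $Z_j$, where
\[
Z_i=\{Q+a_1+\dots+a_i=0\}\subset\Gm^5\times\Aff^i\qquad(0\le i\le j).
\]
By Lemma~\ref{lem:special}(b) it suffices to show that $\alpha\neq0$ over $k(Z_j)$.
For $i\geq 1$ the variety $Z_i$ is smooth, and $a_i$ cuts out the integral divisor
$Z_{i-1}$ on it. Taking residues along $a_j=0,\dots,a_1=0$ in turn sends $\alpha$
to the symbol $\{y_1,y_2\}$ over $k(Z_0)$.

This is the class of \cite{HPT}, and we recall why it is nonzero. The form $\psi$ is
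anisotropic over $k(y_1,y_2)$, and $k(Z_0)$ is the function field of the quadric
defined over that field by $\rho=\langle y_1y_2,y_2,y_1,F\rangle$. If the symbol
vanished, $\rho$ would be similar to $\psi$ by (K3) and (K4). Comparing
determinants, $F$ would be a square. But $F$ defines a smooth conic.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $E\supset\Omega$ be complete for a discrete valuation $v$ trivial on $\Omega$,
and let $p\in U(E)$ satisfy $\alpha(p)\ne0$. Then all coordinates of $p$ are units.
\end{lemma}

\begin{proof}
We evaluate all functions at $p$. In $E$, the element $-1$ is a square, and by
Hensel's lemma so is every unit whose residue is a square. By (K3) the Pfister form
of $\alpha$ is anisotropic, and hence so is its subform
$\psi\perp\langle a_1,\dots,a_j\rangle$. As $G=0$, it follows that
\begin{equation}\label{eq:star}
Q\text{ is not the value of $\psi$ at a nonzero vector of }E^4.
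\end{equation}

\emph{The $x_i$ are units.} We have
\[
Q=(y_0+y_1-y_2)^2+y_1y_2x_0^2+y_0y_2x_1^2+y_0y_1(x_2^2-4).
\]
If $v(x_2)\ne0$, then $x_2^2-4$ is a square, which contradicts \eqref{eq:star}.
Permuting the indices $0,1,2$ in this identity gives the claim for $x_0$ and $x_1$.

\emph{The $y_i$ are units.} If not, order $y_0,y_1,y_2$ as $y,y',y''$ with
$v(y)\le v(y')\le v(y'')$ and $v(y)<v(y'')$. Modulo the maximal ideal,
\[
F/y^2\equiv(y'/y-1)^2 .
\]
The subform $\langle1,yy'\rangle$ of $\psi$ is anisotropic, so $y'/y$ is not a
square and its residue is not $1$. Thus $F$ is a square, and \eqref{eq:HPT}
contradicts \eqref{eq:star}.

\emph{The $a_i$ are units.} We now know that $v(Q)\ge0$ and $v(tM_i)=0$. If
$v(a_i)\neq0$, then the summand $T=(a_i+tM_i)^2/a_i$ of $G$ has valuation
$-|v(a_i)|<0$. So $Q+T=T(1+Q/T)$ is $a_i$ times a nonzero square. The equation
$G=0$ then gives a nontrivial zero of $\langle a_1,\dots,a_j\rangle$, a
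contradiction.
\end{proof}

\begin{corollary}\label{cor:reference}
For $\Lambda=\ZZ/2$ we have $\delta_U\ne0$.
\end{corollary}

\begin{proof}
Combine Lemmas \ref{lem:nonzero} and \ref{lem:boundary} with
Proposition~\ref{prop:criterion}.
\end{proof}

\section{Applications}\label{sec:applications}

It remains to distribute the coordinates between the two factors and count degrees.

\begin{proof}[Proof of Theorems \ref{thm:sixfold} and \ref{thm:main}]
Let $k$ be an algebraic closure of the given field. Put $j=n-4$, so that
$\dim U=n$. By Corollary~\ref{cor:reference} and Proposition~\ref{prop:transfer},
applied over $\Omega$, it suffices to realise $U$ in the torus of
$\PP^{n-r}\times\PP^{r+1}$ by a polynomial of bidegree at most $(d,f)$.

\emph{Case (i).} Take all $M_i=1$. The polynomial $a_1\cdots a_jG$ has degree $j+2$
in the $j+3$ variables $x,a$ and degree $2$ in $y_1,y_2$. This is bidegree
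$(n-2,2)$ in $\PP^{n-1}\times\PP^2$.

\emph{Cases (ii) and (iii) for $n=5$.} Take $M_1=1$. The polynomial
$a_1G=a_1Q+(a_1+t)^2$ has degree $3$ in $y_1,y_2,a_1$ and degree $2$ in
$x_0,x_1,x_2$. This gives bidegree $(3,2)$ in $\PP^3\times\PP^3$, and bidegree
$(2,3)$ after exchanging the factors.

\emph{Cases (ii) and (iii) for $n\ge6$.} Take $M_1=x_1$, $M_2=x_2$ and $M_i=1$ for
$i\ge3$. The automorphism $x_1\mapsto a_1x_1$, $x_2\mapsto a_2x_2$ of the torus
turns $G$ into
\[
y_1y_2x_0^2+y_2a_1^2x_1^2+y_1a_2^2x_2^2+F
+a_1(1+tx_1)^2+a_2(1+tx_2)^2+\sum_{i=3}^j\frac{(a_i+t)^2}{a_i}.
\]
After multiplication by $a_3\cdots a_j$ this is a polynomial of degree $j+1$ in the
$j+2$ variables $y,a$ and of degree $2$ in $x_0,x_1,x_2$. This is bidegree
$(n-3,2)$ in $\PP^{n-2}\times\PP^3$, which covers both $f=2$ and $f=3$.
Theorem~\ref{thm:main} follows.

For $n=6$ the last polynomial has bidegree $(3,2)$ in $\PP^4\times\PP^3$. For $X$
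as in Theorem~\ref{thm:sixfold}, Proposition~\ref{prop:transfer} shows that
$\delta\ne0$ on the complement in $X$ of all coordinate hyperplanes. Hence
$\delta\neq0$ on the larger open set $X\cap\{y_0x_0y_1x_1y_2x_2\ne0\}$, and
Theorem~\ref{thm:sixfold} follows as well.
\end{proof}

\end{document}
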